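# The $K\pi$ vector form factor without a model for the inelastic phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sum rule that fixes the $K\pi$ vector form factor in the $K_{l3}$ region in terms of its slope and the $K^*(892)$ peak measured in $\tau\to K\pi\nu_\tau$. Zeros of the form factor are allowed, its phase above 1 GeV is arbitrary, and there is no cut-off. The inelastic region enters only through an assumed bound on an average of the modulus. The representation uncertainty of the $K_{l3}$ world average falls by nearly a factor of three. We find $\lambda_+'=(25.57\pm0.26)\times10^{-3}$, $\lambda_+''=(12.35\pm0.36)\times10^{-4}$ and $I_{K^0_{e3}}=0.15471(13)$. To our knowledge, the slope and the integral are the most precise determinations so far.

## Introduction

The decays $K\to\pi l\nu_l$ ($K_{l3}$) and $\tau\to K\pi\nu_\tau$ probe one vector form factor, $F_+(s)$, on the two sides of the $K\pi$ threshold. Its shape enters $|V_{us}|$ through the $K_{l3}$ phase-space integrals. With $u=s/m_\pi^2$ and $m_\pi$ the charged-pion mass, we write

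$$\tilde F_+(s)\equiv\frac{F_+(s)}{F_+(0)}=1+\lambda_+'u+\tfrac12\lambda_+''u^2+\tfrac16\lambda_+'''u^3+\cdots \tag{1}$$

Boito, Escribano and Jamin [1] fitted the Belle spectrum [2] with $K_{l3}$ constraints. They obtained $\lambda_+'=25.49(31)\times10^{-3}$, $\lambda_+''=12.22(14)\times10^{-4}$ and $I_{K^0_{e3}}=0.15466(17)$. Their three-times subtracted Omnès representation assumes that $F_+$ has no zeros, and takes its phase from a two-resonance model up to a cut-off. Later $\tau$ analyses found $10^3\lambda_+'=25.56(40)$ [3] and $23.9(9)$ [4]. A pilot global fit using dispersive bounds appeared in Ref. [5].

The $K_{l3}$ experiments use the representation of Bernard, Oertel, Passemar and Stern [6],

$$F_D(s)=\exp\big[u\,(\Lambda_++H(s))\big],\qquad H\simeq1.92\times10^{-3}\,\frac{s}{s_-}+2.63\times10^{-4}\,\frac{s^2}{s_-^2}, \tag{2}$$

where $s_\pm=(m_{K^0}\pm m_\pi)^2$. It also assumes the absence of zeros. The averages used for $|V_{us}|$ are [7]

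$$\Lambda_+=25.55(38)\times10^{-3},\qquad I_{K^0_{e3}}=0.15470(15),\qquad I_{K^+_{e3}}=0.15915(15). \tag{3}$$

The uncertain phase in $H$ contributes about $0.3\times10^{-3}$ to the error on $\Lambda_+$, which makes it the largest component, and about 0.05% to the integrals. Moulson has stressed the need to reduce it [8].

Unitarity bounds [9–12] avoid assumptions on zeros and on the inelastic phase, but have been too weak for this purpose. At the measured slope, Eq. (44) of Abbas, Ananthanarayan, Caprini and Imsong [12] allows $\lambda_+''\simeq(12.6\pm7)\times10^{-4}$.

Our tools come from that literature. The map at the inelastic threshold and the use of outer functions follow Refs. [10, 12]. Hill [11] used $\tau$ data to bound the norm of $F_+$. For the pion, elastic phase and modulus data were combined with an inelastic bound in Ref. [13]. What we add is an explicit $K\pi$ sum rule in which the whole $K^*$ contribution is computed and only the remainder is bounded, together with its transfer to the $K_{l3}$ average. All numbers below were evaluated by hand from published inputs. No spectrum is refitted.

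## A sum rule for the vector form factor

### Derivation

We use GeV units and split the cut at $s=1$. Define

$$v=\sqrt{1-s},\qquad z=\frac{1-v}{1+v},\qquad s=\frac{4z}{(1+z)^2}. \tag{4}$$

The region $s>1$ maps to the unit circle, where $s=1/\cos^2(\theta/2)$. The elastic cut maps to the segment $[z_+,1]$, with $z_\pm=z(s_\pm)$. The $K_{l3}$ region is $0\le z\le z_-=0.0343$.

Let $s_R=s_*-i\gamma$ be the $K^*$ pole. The mass $892.0(5)$ MeV and width $46.5(1.1)$ MeV [1] give $s_*=0.795$, $\gamma=0.0415$ and $z_*=z(s_*)=0.3767$. We introduce the weight

$$p(z)=\frac{(1-z_*z)^2}{(1+z)^2}=\frac{(v+v_*)^2}{(1+v_*)^2},\qquad v_*=\sqrt{1-s_*}. \tag{5}$$

For $s>1$, $v$ is imaginary, so $|v+v_*|^2=s-s_*$ and $|p|=z_*(s-s_*)/s_*$. Therefore

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,|p\tilde F_+|=z_*M,\qquad M\equiv\int_1^\infty\frac{ds}{\pi s\sqrt{s-1}}\;\frac{s-s_*}{s_*}\,|\tilde F_+(s)|. \tag{6}$$

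The measure $ds/(\pi s\sqrt{s-1})$ has unit mass. Thus $M$ is the mean ratio of $|\tilde F_+|$ to the pure pole $s_*/(s-s_*)$.

We assume the standard properties of $\tilde F_+$. It is real-analytic in the plane cut along $s\ge s_+$, continuous up to the cut, and $o(|s|^{-1/2})$ at infinity, where QCD predicts a $1/s$ decrease.

Apply Cauchy's theorem to $p(\zeta)\tilde F_+(\zeta)/[\zeta^2(\zeta-z)]$ on the disc slit along $[z_+,1]$. Near $\zeta=-1$ the integrand is $o(1/|1+\zeta|)$, so a small arc around that point contributes nothing. The residues at $0$ and $z$ then give

$$p(z)\tilde F_+=1+c_1z+z^2\,[E(z)+R(z)],\qquad c_1=\frac{4\lambda_+'}{m_\pi^2}-2(1+z_*). \tag{7}$$

Here $E=\sum_n E_nz^n$ comes from the slit and $R=\sum_n R_nz^n$ from the circle. Using $dz/ds=z/(sv)$,

$$E_n=\frac1\pi\int_{s_+}^{1}\frac{ds}{s\,v}\,\frac{p\;{\rm Im}\tilde F_+}{z^{n+2}},\qquad R_n=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i(n+2)\theta}\,p\tilde F_+ . \tag{8}$$

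Both series converge in the $K_{l3}$ region, since $z_-<z_+=0.129$. The $R_n$ are real, and Eq. (6) implies

$$|R_n|\le z_*M\qquad\text{for all }n. \tag{9}$$

No logarithm of $F_+$ has been taken, so its zeros play no role.

Now expand $p=1-2(1+z_*)z+(1+z_*)(3+z_*)z^2+\cdots$ and $s=4z-8z^2+\cdots$. The $z^2$ terms of Eq. (7) yield the exact relation

$$\lambda_+''=(2+z_*)\,m_\pi^2\,\lambda_+'+\frac{m_\pi^4}{8}\Big[E_0-(1+z_*)(3+z_*)+R_0\Big]. \tag{10}$$

The whole region above 1 GeV therefore contributes at most $m_\pi^4z_*M/8=0.18\,M\times10^{-4}$. As a check, the pure pole has $E_0=(1-z_*^2)/z_*^2$ and $R_0=0$, and it satisfies Eq. (10) identically.

The constant $z_*$ in Eq. (9) cannot be lowered uniformly in $M$. Adding $t\,z^2/p(z)$ to $\tilde F_+$ leaves the normalization, the slope and the elastic imaginary part unchanged. It shifts $R_0$ by $t$ while raising $M$ by at most $|t|/z_*$.

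### Input above 1 GeV

Our hypothesis on the inelastic region is

$$M\le2,\qquad\text{so that}\qquad|R_n|\le0.753. \tag{11}$$

It is motivated as follows. Belle's default fit adds to the $K^*(892)$ a $K^*(1410)$ Breit–Wigner term of relative strength $|\beta|=0.075$ [2]. We add the moduli of the two terms and use the normalization found below.

The ratio to the pure pole then stays below 1.35 for $1<s<1.5$, which carries weight 0.39 in Eq. (6). It stays below 1.85 from there up to $m_\tau^2$, which carries weight 0.23. The $\tau$ region thus contributes at most about 0.95 to $M$.

To violate Eq. (11), $(s-s_*)|\tilde F_+|$ would have to average more than $2.2\ {\rm GeV}^2$ above $m_\tau^2$. For the pion and kaon electromagnetic form factors, $s|F|$ is about $1.0$ and $0.85\ {\rm GeV}^2$ at $s=13.5\ {\rm GeV}^2$ [14]. Equation (11) remains a hypothesis, and every uncertainty labelled $M$ below scales linearly with the assumed bound.

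### Input below 1 GeV

As in Ref. [12], we treat this region as elastic. Then ${\rm Im}\tilde F_+=|\tilde F_+|\sin\delta$, with $\delta$ the $P$-wave isospin-1/2 phase shift.

Let $k^2=s-s_+$, $\rho^2=|s_R-s_+|$, $a=|{\rm Im}\sqrt{s_R-s_+}|$ and $b=\rho^2/2a=5.89$. The effective-range phase with a pole at $s_R$ is

$$\delta=\arg\big[(b-ik)(\rho^2-k^2+2iak)\big].$$

The product has imaginary part $k^3$, and its second factor has modulus $|s-s_R|$. Hence, to 0.5%,

$$\sin\delta=\frac{k^3}{\sqrt{b^2+k^2}\,|s-s_R|}\simeq\frac{0.169\,k^3}{|s-s_R|}. \tag{12}$$

This gives the scattering length $m_\pi^3a_1^{1/2}=0.0167$. Published values are $0.0166(4)$ [1] and $0.019(1)$ [15].

For the modulus we take the resonant shape $A/|s-s_R|$, and fix $A$ from the $K^*(892)$ part of the $\tau\to K_S\pi^-\nu_\tau$ rate. With $y=s/m_\tau^2$, $|V_{us}|F_+(0)=0.2163$ and $S_{\rm EW}=1.0201$, that part is

$$\mathcal B_{K^*}=\frac{G_F^2|V_{us}F_+(0)|^2m_\tau^3S_{\rm EW}}{1536\,\pi^3\,\Gamma_\tau}\int_{s_+}^{m_\tau^2}\!ds\,(1-y)^2(1+2y)\,\frac{[(s-s_+)(s-s_-)]^{3/2}}{s^3}\,\frac{A^2}{|s-s_R|^2}=5.33\times10^{-3}A^2 .$$

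The branching fraction $0.418(11)\%$ used in Ref. [1] and the $K^*$ fraction $0.933(27)$ [2] give $A=0.855(20)$, including the error on the width. Thus

$${\rm Im}\tilde F_+=\frac{0.144\,k^3}{(s-s_*)^2+\gamma^2}. \tag{13}$$

To evaluate $E_0$, put $k_*^2=s_*-s_+$ and $g=p\,(k/k_*)^3/(s\,v\,z^2)$. Then $g(s_*)=7.607$ and $g'(s_*)=-22.5$. Splitting $g$ into its constant part, its linear part and the rest,

$$E_0=0.842\int_{s_+}^1\frac{ds}{\pi}\,\frac{\gamma\,g(s)}{(s-s_*)^2+\gamma^2}=0.842\,(6.866+0.186-0.25)=5.73. \tag{14}$$

The first two terms are elementary, and the third follows from Simpson's rule. In the same way $E_1=16.3$, $E_2=49$ and $E(z_-)=6.35$.

The normalization is uncertain by 2.3%. The line shape matters less. Multiplying Eq. (13) by $1\pm0.3\,(s_*-s)/k_*^2$, which at threshold is twice the spread of the scattering lengths above, moves $E_0$ by 1.5%. We assign 5% to $E$, more than the linear sum of the two effects. Equation (10) becomes

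$$\lambda_+''=0.0463\,\lambda_+'+(0.51\pm0.14_{\rm el}\pm0.36_M)\times10^{-4}. \tag{15}$$

The fits of Refs. [1] and [4] correspond to $0.42$ and $0.7$ for the number in parentheses. Both lie within this range.

### A bound from unitarity alone

The derivation also works without Eq. (11). Replace $p$ by the normalized outer function of Ref. [12],

$$\hat p=\sqrt{1-z^2}\;\frac{[(1-z_+z)(1-z_-z)]^{3/2}}{(1+0.382\,z)^3}=1-1.392\,z+0.674\,z^2+\cdots$$

The QCD correlator bound of that work reads $\int\frac{d\theta}{2\pi}|w_0\,\hat pF_+|^2\le I'$, with $w_0=9.32\times10^{-3}$. For its central inputs, $I'=3.12\times10^{-3}$ and $F_+(0)=0.962$, the Cauchy–Schwarz inequality gives $|\hat R_0|\le6.23$. The elastic integral becomes $\hat E_0=8.2$. At $\lambda_+'=25.5\times10^{-3}$,

$$\lambda_+''=(12.0\pm0.2_{\rm el}\pm3.0)\times10^{-4}. \tag{16}$$

With the same high-energy input, using the $K^*$ peak more than halves the interval of Ref. [12].

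## Fits to $K_{l3}$ with constraints from $\tau\to K\pi\nu_\tau$

The experiments have fitted $F_D$, so we must find the value of $\Lambda_+$ they obtain when the true form factor is Eq. (7).

Set $\Lambda_+=\lambda_+'$ in $F_D$ and define $E_D$ by $pF_D=1+c_1z+z^2E_D(z)$. Equation (2) gives $E_D=5.77$, $6.21$ and $6.56$ at $z=0$, $z_-/2$ and $z_-$. The relative deviation of the true form factor from $F_D$ is

$$\Delta=\frac{\tilde F_+}{F_D}-1=\frac{z^2}{pF_D}\,(E-E_D+R). \tag{17}$$

In the decay region,

$$\frac{z^2}{pF_D}\simeq\frac{m_\pi^4}{16}\,u^2(1+0.0073\,u),\qquad E-E_D\simeq-0.05-11z+190z^2 .$$

Since $|\Delta|<1.5\times10^{-3}$, first order in $\Delta$ suffices.

The $K_{e3}$ spectrum is proportional to $[(s_+-s)(s_--s)]^{3/2}F_D^2$. The derivative of its normalized logarithm with respect to $\Lambda_+$ is $2(u-\langle u\rangle)$. A likelihood fit therefore matches the mean of $u$ to the data. The deviation $\Delta$ shifts this mean by $2\,{\rm Cov}(u,\Delta)$, while a change $\delta\Lambda_+$ shifts it by $2\,{\rm Var}(u)\,\delta\Lambda_+$. It follows that

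$$\Lambda_+-\lambda_+'=\frac{{\rm Cov}(u,\Delta)}{{\rm Var}(u)},\qquad \frac{I}{I_D}-1=2\langle\Delta\rangle-2\langle u\rangle(\Lambda_+-\lambda_+'). \tag{18}$$

Here $I$ is the true phase-space integral and $I_D$ is the one computed with the fitted $F_D$.

The moments of the spectrum are $\langle u^n\rangle=1.827,\ 5.240,\ 18.54,\ 74.2,\ 323$ for $n=1,\dots,5$. They give

$$\begin{aligned}10^3(\lambda_+'-\Lambda_+)&=0.02-0.116\,R_0-0.003\,R_1-\cdots,\\ 10^4(I/I_D-1)&=0.4-1.67\,R_0-0.05\,R_1-\cdots.\end{aligned} \tag{19}$$

The omitted coefficients decrease geometrically, with ratio of order $z_-$. By Eq. (11), the $R_n$ change $\lambda_+'$ by at most $0.09\times10^{-3}$ and $I$ by at most 0.013%.

Equation (19) is derived for an ideal $K_{e3}$ measurement. It is controlled by the response of the fitted slope to the curvature, ${\rm Cov}(u,u^2)/[2\,{\rm Var}(u)]=2.36$. This number can be compared with real fits. In the KTeV analysis [16], the $K_{e3}$ covariance matrix gives $0.96\times1.59/0.66=2.3$. The shift between the dispersive and quadratic $K_{\mu3}$ fits gives $(24.57-17.5)/(4.3-1.19)=2.3$. We allow the response to differ by 10% among the experiments and enlarge the errors accordingly.

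The same formula explains why we start from dispersive fits. Reference [1] identifies the parameters of quadratic $K_{l3}$ fits with the Taylor coefficients. A cubic term offsets the fitted slope at fixed curvature, as observed in Ref. [16]. By Eq. (18), the offset is approximately

$$\frac{\lambda_+'''}{6}\,\frac{{\rm Cov}(u,u^3)}{{\rm Var}(u)}=0.3\times10^{-3},$$

which is as large as the error quoted in Ref. [1].

Finally, the average in Eq. (3) is formed without the common representation error, which is added at the end [8]. Removing it leaves an experimental error of $\sqrt{0.38^2-0.30^2}\times10^{-3}\simeq0.23\times10^{-3}$. As in Refs. [1, 7], the normalized form factor is taken to be isospin invariant.

### Results

Equations (15) and (19) give

$$\begin{aligned}\lambda_+'\times10^3&=25.57\pm(0.23)_{\rm exp}\pm(0.04)_{\rm el}\pm(0.10)_M,\\ \lambda_+''\times10^4&=12.35\pm(0.11)_{\rm exp}\pm(0.12)_{\rm el}\pm(0.32)_M.\end{aligned} \tag{20}$$

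The errors on $\lambda_+''$ include the anticorrelation of $\lambda_+'$ with $E_0+R_0$. The $z^3$ terms of Eq. (7) give

$$\lambda_+'''\times10^5=9.0\pm0.4. \tag{21}$$

For the phase-space integrals, applying Eq. (19) to Eq. (3), we find

$$I_{K^0_{e3}}=0.15471(13)_{\rm exp}(1)_{\rm el}(3)_M,\qquad I_{K^+_{e3}}=0.15916(14)_{\rm exp}(1)_{\rm el}(3)_M. \tag{22}$$

The entries labelled $M$ are maximal ranges. In the totals below we treat them as standard deviations and add them in quadrature.

| | $10^3\lambda_+'$ | $10^4\lambda_+''$ | $I_{K^0_{e3}}$ | Zeros | Assumed above 1 GeV |
|---|---|---|---|---|---|
| Ref. [1] | 25.49(31) | 12.22(14) | 0.15466(17) | excluded | phase model, cut-off |
| $K_{l3}$ average [7] | 25.55(38) | – | 0.15470(15) | excluded | phase band |
| This work | 25.57(26) | 12.35(36) | 0.15471(13) | allowed | $M\le2$ |

The last two rows use the same kaon data, so the gain between them is due to the sum rule. The representation error drops from $0.30\times10^{-3}$ to $0.11\times10^{-3}$ on the slope, and from $8\times10^{-5}$ to $3\times10^{-5}$ on the integral. The bound on $M$ would have to be relaxed to nearly 6 to undo this gain. Relative to Ref. [1], the smaller errors also reflect a larger set of $K_{l3}$ data.

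Keeping the phase model adds little precision on the slope. Eliminating $R_0$ between Eqs. (10) and (19) gives

$$\Lambda_+=\lambda_+'+2.44\,(\lambda_+''-\lambda_+'^2-5.84\times10^{-4})-0.02\times10^{-3}.$$

We combine this Gaussian constraint with the $\tau$-only fit in the long version of Ref. [1], for a cut-off of $4\ {\rm GeV}^2$. That fit has $10^3\lambda_+'=24.55(68)$, $10^4\lambda_+''=11.95(19)$ and correlation 0.934. The result is $10^3\lambda_+'=25.48(23)$ and $10^4\lambda_+''=12.20(9)$ before cut-off errors, in agreement with Eq. (20).

Not every quantity in Ref. [1] is improved. Our errors on $\lambda_+''$ and $\lambda_+'''$ are larger than the ones obtained there within the phase model. The $K^*(892)$ pole is an input here, and we do not redetermine the threshold parameters. The $K_{\mu3}$ integrals would require a similar treatment of the scalar form factor.

## References

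1. D. R. Boito, R. Escribano and M. Jamin, arXiv:1012.3493; long version arXiv:1007.1858.
2. D. Epifanov *et al.* (Belle), arXiv:0706.2231.
3. V. Bernard, arXiv:1311.2569.
4. R. Escribano, S. González-Solís, M. Jamin and P. Roig, arXiv:1407.6590.
5. M. Kirk and D. van Dyk, arXiv:2511.08682.
6. V. Bernard, M. Oertel, E. Passemar and J. Stern, Phys. Rev. D 80 (2009) 034034.
7. V. Cirigliano, A. Crivellin, M. Hoferichter and M. Moulson, Phys. Lett. B 838 (2023) 137748; C.-Y. Seng, D. Galviz, W. J. Marciano and U.-G. Meißner, Phys. Rev. D 105 (2022) 013005.
8. M. Moulson, arXiv:1704.04104, Sec. 2.2.
9. S. Okubo, Phys. Rev. D 3 (1971) 2807.
10. I. Caprini, arXiv:hep-ph/9907227.
11. R. J. Hill, arXiv:hep-ph/0607108.
12. G. Abbas, B. Ananthanarayan, I. Caprini and I. S. Imsong, arXiv:1008.0925.
13. B. Ananthanarayan, I. Caprini and D. Das, Phys. Rev. Lett. 119 (2017) 132002; arXiv:1810.09265.
14. T. K. Pedlar *et al.* (CLEO), Phys. Rev. Lett. 95 (2005) 261803.
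15. P. Büttiker, S. Descotes-Genon and B. Moussallam, Eur. Phys. J. C 33 (2004) 409.
16. E. Abouzaid *et al.* (KTeV), V. Bernard, M. Oertel, E. Passemar and J. Stern, arXiv:0912.1291, Tables II and III and Appendix A.
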